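# Lifetime of localized solutions of nonlinear network wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cubic wave equation on a weighted graph, started from rest with a large amplitude on one node. On every graph, we prove that the energy stays on that node for a super-exponential time. On a fixed graph this time is at least $\Lambda^{(1-o(1))\Lambda}$, where $\Lambda$ is the ratio of the Duffing frequency to the maximal normal eigenfrequency. The underlying estimate has constants independent of the graph, and needs neither a spectral gap nor an arithmetic condition. For almost all edge weights, we then prove that the solution is quasi-periodic and localized forever, except for a set of amplitudes of finite measure. A Duffing oscillator driving a linear network then describes it for all times, after a small shift of the frequencies.

## 1 Introduction

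Nonlinear lattices can sustain periodic oscillations confined to a few sites. Sievers and Takeno [1] found these discrete breathers, and MacKay and Aubry [2] established their existence at weak coupling. The review [3] covers the theory and the experiments.

Caputo, Khames, Knippel and Aceves [4] asked what happens when one node of an arbitrary network is displaced by a large amount and released. They proposed that this node behaves as a Duffing oscillator and drives the others linearly. They also related the localization threshold to the largest eigenfrequency of a reduced Laplacian. Their evidence is a formal approximation and simulations over about a thousand periods. The released state is not an exact breather, so existence theorems do not determine its lifetime.

The rigorous results closest to this question are of three kinds.

- *Long times.* Bambusi [5] proved stability of breathers in chains for times of order $\exp(\epsilon^{-1/6})$ in the coupling $\epsilon$, under a Diophantine condition. Small breathers were treated in [6,7], with a time exponential in $1/\epsilon$ in [7]. These results need a nonzero natural frequency. For large amplitudes the general tool is Neishtadt's averaging theorem [8], whose time scale is $\exp(c\Lambda)$.
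- *Asymptotic stability.* The theorem of [9] relies on dispersion in an infinite chain and excludes the cubic force.
- *Invariant tori.* Quasi-periodic and almost periodic breathers were constructed in [10,11,12]. These constructions do not decide whether a prescribed initial condition lies on a torus.

Here we prove two theorems on the initial value problem of [4]. The first replaces the exponent $c\Lambda$ by $(1-o(1))\Lambda\log\Lambda$. It is uniform over all graphs and allows a zero natural frequency. The second gives an infinite lifetime for generic parameters. To our knowledge, both are new.

Several ideas are borrowed. The forced oscillation of the neighbors is subtracted as in Hairer and Mattingly [13]. The averaging iteration is Neishtadt's, and the principle that complex time fixes its exponent is taken from Treschev [14]. What we add is a family of domains that reaches complex times of order $\log\Lambda$ without a spectral gap. The second proof adapts Arnold's scheme [15] and Rüssmann's nondegeneracy condition [16] by recentering every step at the initial point. Tori with possibly vanishing actions appear in [17], and exponentially small exceptional sets in [18].

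Section 2 presents the model and the theorems, which are proved in Sections 3 and 4. Section 5 applies them to the graphs of [4], and Section 6 concludes. The appendices contain the detailed estimates.

## 2 The graph nonlinear wave equation: main results

### 2.1 The reduced model

Take a connected graph with $N\ge2$ nodes, edge weights $\alpha_{kl}>0$ and degrees $d_k=\sum_l\alpha_{kl}$. Its Laplacian is $(\mathbf\Delta\mathbf u)_k=\sum_l\alpha_{kl}(u_l-u_k)$. For $\omega\ge0$ and $\epsilon>0$ we study

$$\ddot{\mathbf u}=(-\omega^2\mathbf I+\epsilon\mathbf\Delta)\mathbf u-\mathbf u^3,\qquad u_j(0)=\rho,\quad u_k(0)=0\ (k\ne j),\quad\dot{\mathbf u}(0)=0. \tag{1}$$

Write $x=u_j$ and $\mathbf v=(u_k)_{k\ne j}$. Let $\mathbf\Delta^j$ be $\mathbf\Delta$ without row and column $j$, and set

$$\mathbf M=\omega^2\mathbf I-\epsilon\mathbf\Delta^j,\qquad b_k=\epsilon\alpha_{jk},\qquad a=\omega^2+\epsilon d_j .$$

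With $\mathbf p=\dot{\mathbf v}$, the Hamiltonian is

$$H=\tfrac12\dot x^2+\tfrac12ax^2+\tfrac14x^4-x\,\mathbf b\cdot\mathbf v+\mathcal E(\mathbf v,\mathbf p),\qquad
\mathcal E=\tfrac12\mathbf p\cdot\mathbf p+\tfrac12\mathbf v\cdot\mathbf M\mathbf v+\tfrac14\sum_k v_k^4 .$$

The matrix $\mathbf M$ is positive definite, $\bar{\mathbf v}\cdot\mathbf M\mathbf v\ge\sum b_k|v_k|^2$, and $\sum b_k\le a$. Hence, for real or complex $\mathbf v$,

$$|\mathbf b\cdot\mathbf v|\le\sqrt a\,|\mathbf M^{1/2}\mathbf v|. \tag{2}$$

Throughout, $|\cdot|$ is the Euclidean norm.

To exploit symmetries, fix a subspace $V$ that contains $\mathbf b$ and is preserved by $\mathbf\Delta^j$ and by $\mathbf v\mapsto\mathbf v^3$. The choice $V=\mathbb R^{N-1}$ is always allowed. The solution satisfies $\mathbf v(t)\in V$, and from now on we work in $V$.

Let $n=\dim V$. Let $\mathbf z^1,\dots,\mathbf z^n$ be orthonormal eigenvectors of $-\mathbf\Delta^j$ in $V$, with eigenvalues $\omega_1^2\le\dots\le\omega_n^2$. The normal frequencies are

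$$\nu_m=\sqrt{\omega^2+\epsilon\omega_m^2},\qquad \nu=\nu_n .$$

In the reduced model, $x$ solves $\ddot x=-ax-x^3$. Unlike [4], we keep the term $\epsilon d_j$ in $a$. Thus $x=X(\Omega t)$, where $X$ is $2\pi$-periodic and

$$X(\Omega t)=\rho\,\mathrm{cn}\big(\sqrt{a+\rho^2}\,t,\mathsf k\big),\qquad \mathsf k^2=\frac{\rho^2}{2(a+\rho^2)},\qquad\Omega=\frac{\pi\sqrt{a+\rho^2}}{2\,\mathrm K(\mathsf k)}. \tag{3}$$

For $a=0$ the frequency is $\Omega_0\approx0.847\rho$.

The other nodes obey $\ddot{\mathbf v}=-\mathbf M\mathbf v+X(\Omega t)\mathbf b$. If $\Omega>\nu$, this has the periodic solution $\mathbf g(\Omega t)$, where

$$\mathbf g(\theta)=\sum_{l\ \rm odd}\hat X_l\,\mathrm e^{\mathrm il\theta}(\mathbf M-l^2\Omega^2)^{-1}\mathbf b. \tag{4}$$

Since $\mathbf g$ is even, the solution starting from rest at zero is

$$\mathbf g(\Omega t)-\sum_m(\mathbf g(0)\cdot\mathbf z^m)\cos(\nu_mt)\,\mathbf z^m. \tag{5}$$

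### 2.2 Super-exponential lifetime on every graph

Define

$$\Lambda=\frac\Omega\nu,\qquad\delta=\frac{\max(\sqrt a,\nu)}{\rho}.$$

**Theorem 1.** *For every $\kappa\in(0,1)$ there are $\delta_0,C>0$, depending only on $\kappa$, with the following property. If $\delta\le\delta_0$, then on the interval*

$$|t|\le T=\nu^{-1}\,\delta^{-(1-\kappa)\Lambda}$$

*there is a smooth phase $\theta(t)$, with $\theta(0)=0$, such that the solution of (1) satisfies*

$$\Big|\frac{\dot\theta}{\Omega}-1\Big|+\frac{|x-X(\theta)|}{\rho}+\frac{\mathcal E(\mathbf v,\dot{\mathbf v})}{\rho^4}\le C\delta^4. \tag{6}$$

*Moreover, the free part $\zeta=(\mathbf v-\mathbf g(\theta),\ \dot{\mathbf v}-\Omega\mathbf g'(\theta))$ satisfies*

$$\mathcal E(\zeta(0))\le C\delta^2\nu^4,\qquad|\mathcal E(\zeta(t))-\mathcal E(\zeta(0))|\le C\delta^3\nu^4. \tag{7}$$

So node $j$ keeps all but a fraction $O(\delta^4)$ of the energy. On a fixed graph $1/\delta$ is proportional to $\Lambda$ to leading order, which gives $\nu T\ge\Lambda^{(1-o(1))\Lambda}$.

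### 2.3 Infinite lifetime for generic parameters

Suppose that the $\nu_m$ are distinct. We call an amplitude $\rho$ **regular** if $\Omega\ge2\nu$ and

$$\mathbf u(t)=\mathbf U(\Omega^*t,\nu_1^*t,\dots,\nu_n^*t)$$

for a real analytic function $\mathbf U$ on $\mathbb T^{n+1}$, with the following bounds for all $t\in\mathbb R$:

$$|\Omega^*-\Omega|+\max_m|\nu_m^*-\nu_m|\le\rho^{-1},\qquad|x(t)-X(\Omega^*t)|\le\rho^{-1},$$

$$\Big|\mathbf v(t)-\mathbf g(\Omega^*t)+\sum_m(\mathbf g(0)\cdot\mathbf z^m)\cos(\nu^*_mt)\,\mathbf z^m\Big|\le\rho^{-2}. \tag{8}$$

The terms of (5) have size $\rho^{-1}$. A regular amplitude is therefore one for which the reduced model, with shifted frequencies, holds forever.

**Theorem 2.** *Fix the graph, the node $j$ and $\epsilon>0$. Consider either of two situations.*

*(i) The frequency $\omega\ge0$ is arbitrary, $V=\mathbb R^{N-1}$, and the weights lie outside a Lebesgue null set.*

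*(ii) The weights are such that $\mathbf\Delta^j$ has simple eigenvalues in $V$, and $\omega$ lies outside a null set.*

*Then the $\nu_m$ are distinct, and the set $\mathcal N$ of amplitudes $\rho>0$ that are not regular satisfies*

$$\int_{\mathcal N}\exp(\rho^c)\,\mathrm d\rho<\infty ,$$

*where $c>0$ depends only on $n$. In particular, $\mathcal N$ has finite measure.*

## 3 Averaging theory: proof of Theorem 1

### 3.1 The Duffing angle as time

Let $(I,\theta)$ be the action-angle variables of the Duffing oscillator. Put $y=\mathbf b\cdot\mathbf v$ and $e=\mathcal E(\mathbf v,\mathbf p)$. On the energy level of (1), $I$ is a function of $(\theta,y,e)$.

We take $\tau=\theta/\Omega$ as time. By isoenergetic reduction [19, §45], $(\mathbf v,\mathbf p)$ follows the Hamiltonian $\mathcal K=-\Omega I+\text{const}$, and $\mathrm dt/\mathrm d\tau=\partial_e\mathcal K$.

Appendix A shows that $\mathcal K=e-X(\theta)y+\mathcal K_1(\theta,y,e)$, with

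$$\frac{|\partial_y\mathcal K_1|}{\rho}+|\partial_e\mathcal K_1|+\frac{|x-X(\theta)|}{\rho}\le C\Big(\frac{|y|}{\rho^3}+\frac{|e|}{\rho^4}\Big),\qquad|\mathbf g|+|\mathbf g'|\le C\frac{|\mathbf b|}{\rho}. \tag{9}$$

These bounds hold for complex arguments when $|a|/\rho^2$, $\|\mathbf M\|/\rho^2$, $|y|/\rho^3$, $|e|/\rho^4$ and $|\operatorname{Im}\theta|$ are below an absolute constant.

Now translate to $\zeta=(\mathbf w,\boldsymbol\eta)=(\mathbf v-\mathbf g,\ \mathbf p-\Omega\mathbf g')$. This removes the term $-Xy$. The Hamiltonian becomes $H_2+F_0+F_1$, where

$$H_2=\tfrac12\boldsymbol\eta\cdot\boldsymbol\eta+\tfrac12\mathbf w\cdot\mathbf M\mathbf w,\qquad F_0=\tfrac14\sum w_k^4,$$

$$F_1=\sum\big(w_k^3g_k+\tfrac32w_k^2g_k^2+w_kg_k^3\big)+\mathcal K_1-\mathcal K_1|_{\zeta=0}. \tag{10}$$

The initial point is $\zeta(0)=(-\mathbf g(0),0)$.

### 3.2 Complex domains

Rescale $\mathbf u$ and $t$ so that $\nu=1$, and put $B=\delta\rho\ge1$. Then $\|\mathbf M\|=1$, $\rho^{-1}\le\delta$ and $\Omega=\Lambda\ge c/\delta$. Taking $\mathbf v=\mathbf b$ in (2) gives $|\mathbf b|\le B$. By (9),

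$$|\mathbf g|\le C\delta,\qquad|\Omega\mathbf g'|\le CB,\qquad\mathcal E(\zeta(0))\le C_0\delta^2 .$$

From here to the end of the section, constants depend only on $\kappa$, and $\delta$ is small.

Without a spectral gap the energy does not control $|\mathbf w|$ uniformly. We therefore use the convex complex domains

$$\mathcal D_r=\{\zeta:\ \|\zeta\|_*<r,\ \ \|\mathbf w\|_{\ell^4}<A\delta^{1/2}+r\},\qquad\|\zeta\|_*^2=|\mathbf M^{1/2}\mathbf w|^2+|\boldsymbol\eta|^2 .$$

Fix an absolute $A\ge1$ so that every real $\zeta$ with $\mathcal E(\zeta)\le(C_0+1)\delta^2$ lies in $\mathcal D_{r_*}$, where $r_*=A\delta$.

The Euclidean ball of radius $r'$ about a point of $\mathcal D_r$ lies in $\mathcal D_{r+r'}$. The linear field $L\zeta=(\boldsymbol\eta,-\mathbf M\mathbf w)$ satisfies $|L\zeta|\le\|\zeta\|_*\le|\zeta|$. So $|\mathrm e^{\tau L}\zeta-\zeta|\le(\mathrm e^{|\tau|}-1)\|\zeta\|_*$, and for all complex $\tau$,

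$$\mathrm e^{\tau L}\mathcal D_r\subset\mathcal D_{r\mathrm e^{|\tau|}},\qquad\|\mathrm e^{\tau L}\|\le\mathrm e^{|\tau|}. \tag{11}$$

Write $\|f\|_r=\sup|\nabla_\zeta f|$ over real $\theta$ and $\zeta\in\mathcal D_r$. Write $\langle f\rangle$ for the mean over $\theta$.

Let $R=\delta^{\kappa/4}$ and $\delta\le r\le R$. On $\mathcal D_r$, (2) and the bounds on $\mathbf g$ give

$$|y|\le CBr,\qquad|e|\le CB^2,\qquad|\nabla y|+|\nabla e|\le CB .$$

The first inequality of (9) then has right side at most $C\delta r/\rho^2$. Hence $\|\mathcal K_1\|_r\le C\delta^2r$. Using $|\mathbf w^3|\le\|\mathbf w\|_{\ell^4}^3$ and $\delta^{1/2}\le R^2$, we obtain

$$\|F_0\|_r\le CR^2r,\qquad\|F_1\|_R\le CR^2\delta. \tag{12}$$

We also need

$$|\langle F_1\rangle|\le C\delta^3\quad\text{on }\mathcal D_{2r_*}. \tag{13}$$

The first term of (10) has zero mean. The next two are $O(\delta^3)$ because $|w_k|\le C\delta^{1/2}$ and $|\mathbf g|\le C\delta$. Finally, $y$ and $e$ differ from their values at $\zeta=0$ by $O(B\delta)$, so the difference of the $\mathcal K_1$ terms is $O(\delta^4)$. This proves (13).

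### 3.3 Iteration

By Stirling's formula we can fix an integer $q$ such that $\vartheta=16\,q!/q^q$ satisfies

$$\log(1/\vartheta)\ge(1-\kappa/4)(q+2).$$

In particular $\vartheta<1/2$. Put $Z_0=F_0+\langle F_1\rangle$ and $P_0=F_1-\langle F_1\rangle$. By (12), both $\|P_0\|_R$ and $\|Z_0-F_0\|_R$ are at most $C_1R^2\delta$ for some $C_1$.

**Lemma 3.** *Let $8r_*\le r\le R$ and $r'=r\mathrm e^{-(q+2)/\Omega}$. Let $Z(\zeta)$ and $P(\theta,\zeta)$ be real analytic on $\mathcal D_r$, with*

$$\langle P\rangle=0,\qquad\|P\|_r\le C_1R^2\delta,\qquad\|Z-F_0\|_r\le2C_1R^2\delta .$$

*There is a real $\theta$-dependent canonical map $\phi$ transforming $H_2+Z+P$ into $H_2+Z_++P_+$ on $\mathcal D_{r'}$, where $Z_+$ is independent of $\theta$, $\langle P_+\rangle=0$, and*

$$\|P_+\|_{r'}\le\vartheta\|P\|_r,\qquad\|Z_+-Z\|_{r'}\le CR^2\|P\|_r,\qquad|\phi^{\pm1}-\mathrm{id}|\le C\|P\|_r/\Omega .$$

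*Also, $|Z_+-Z|\le C\delta\|P\|_r/\Omega$ on $\mathcal D_{2r_*}$.*

The proof is in Appendix B. We apply the lemma

$$i_*=\Big\lfloor\frac{\Omega}{q+2}\log\frac{R}{8r_*}\Big\rfloor$$

times, starting from $r=R$. The hypotheses persist because the norms of the successive $P_i$ sum to at most $2C_1R^2\delta$. The final Hamiltonian is $G+P$, with $G=H_2+Z$, and

$$\|P\|_{8r_*}\le\vartheta^{i_*}\le\delta^{(1-3\kappa/4)\Omega}. \tag{14}$$

Summing the other bounds and using (13), we find two facts. The total change of variables $\zeta\mapsto\tilde\zeta$ moves points of $\mathcal D_{r_*}$ by at most $C\delta^2$. Also, $|G-\mathcal E|\le C\delta^3$ on $\mathcal D_{2r_*}$.

On $\mathcal D_{2r_*}$ we have $|\nabla\mathcal E|+|\nabla G|\le C\delta$. Thus, as long as $\mathcal E(\zeta)\le(C_0+1)\delta^2$,

$$|G(\tilde\zeta)-\mathcal E(\zeta)|\le C\delta^3,\qquad\Big|\frac{\mathrm d}{\mathrm d\tau}G(\tilde\zeta)\Big|=|\{G,P\}|\le\delta^{(1-3\kappa/4)\Omega}.$$

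For $|\tau|\le2\delta^{-(1-\kappa)\Omega}$, the drift of $G$ is at most $2\delta^{\kappa\Omega/4}\le\delta^3$. So $\mathcal E(\zeta)$ changes by $O(\delta^3)$ and cannot reach $(C_0+1)\delta^2$. By continuity, the reduction and (7) hold on this whole interval.

On $\mathcal D_{r_*}$, the first inequality of (9) has right side at most $C\delta^2/\rho^2\le C\delta^4$. Also $e\le CB^2\le C\delta^4\rho^4$. This gives (6). It also gives $\mathrm dt/\mathrm d\tau=1+O(\delta^4)$, so the interval covers $|t|\le T$. ∎

## 4 KAM theory: proof of Theorem 2

### 4.1 Nondegeneracy of the normal frequencies

**Lemma 4.** *Let $\mathbf M(s)=\mathbf M_0+s\mathbf M_1$ be real symmetric of size $n$, with $\mathbf M_1$ positive definite. Suppose that $\det\mathbf M(s)$ has simple roots. On the half-line where $\mathbf M(s)>0$, and outside a discrete set, the eigenvalues $\nu_m(s)^2$ are simple and*

$$\det\big(\partial_s^p\nu_m\big)_{1\le m,p\le n}\ne0. \tag{15}$$

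*Proof.* By Rellich's theorem [20, §II.6], the eigenvalues can be labeled as analytic functions $\lambda_m(s)$ on $\mathbb R$, with analytic unit eigenvectors. Their derivatives are at least the smallest eigenvalue of $\mathbf M_1$. Each therefore has one simple zero $s_m$. By hypothesis the $s_m$ are distinct, so the functions $\lambda_m$ are distinct.

Suppose that $\sum c_m\sqrt{\lambda_m}$ is constant. Among the indices with $c_m\ne0$, take the one with the largest $s_m$. As $s\downarrow s_m$, this term alone has an unbounded derivative, which is impossible. So the analytic functions $\partial_s\nu_m$ are linearly independent, and their Wronskian is not identically zero. ∎

In situation (ii), we apply the lemma with $s=\omega^2$ and $\mathbf M_1=\mathbf I$.

In situation (i), choose a spanning tree $\mathcal T$ and add $s$ to the weight of each of its edges. With the convention $v_j=0$,

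$$\mathbf v\cdot\mathbf M_1\mathbf v=\epsilon\sum_{\{k,l\}\in\mathcal T}(v_k-v_l)^2,$$

which is positive definite. The discriminant of $\det\mathbf M(s)$ is a polynomial in the original weights.

To see that this polynomial is nonzero, take weights $\lambda\alpha^0_{kl}$, with $\alpha^0_{kl}$ distinct on $\mathcal T$ and zero elsewhere. Use the differences along $\mathcal T$ as coordinates. As $\lambda\to\infty$, the roots divided by $\lambda$ tend to the distinct numbers $-\alpha^0_{kl}$. Hence the lemma applies on almost every line in this direction.

The regular pairs (parameters, $\rho$) form a measurable set. Indeed, bounding the strip of analyticity and the size of $\mathbf U$ writes it, by Montel's theorem, as a countable union of relatively closed sets. By Fubini's theorem, it suffices to prove Theorem 2 for almost every $s$ in a compact interval $\Pi$ on which the eigenvalues are simple and (15) holds.

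### 4.2 A torus through a prescribed point

Let $\xi=(q_m,p_m)_{m\le n}$ and $I_m=(q_m^2+p_m^2)/2$. Let $\mathcal R_\varphi$ be the time-one flow of $\sum\varphi_mI_m$. For $\gamma>0$ put

$$\Pi^\gamma=\{s\in\Pi:\ |\mathbf k\cdot\boldsymbol\nu(s)|\ge\gamma|\mathbf k|^{-n^2-1}\ \text{for all }\mathbf k\in\mathbb Z^n\setminus\{0\}\}.$$

Integer vectors are measured in the $\ell^1$ norm.

**Proposition 5.** *Let $\boldsymbol\nu(s)$ be holomorphic on a complex neighborhood $U$ of $\Pi$ and satisfy (15) on $\Pi$. Consider the Hamiltonian*

$$\sum\nu_m(s)I_m+P(\Omega_0\tau,\xi,s)$$

*and an initial point $\xi_0(s)$, holomorphic on $U$ with $|\xi_0|\le A$. Assume that $P$ is $2\pi$-periodic in $\theta$, holomorphic, and bounded by $\mu$ for $|\operatorname{Im}\theta|<\sigma\le1/2$, $|\xi|<2A+2$ and $s\in U$. Assume that all data are real on real arguments and that $\Omega_0\ge\mu^{-1/3}$.*

*Then $\bigcup_\gamma\Pi^\gamma$ has full measure in $\Pi$. For $\mu\le\mu_*(\boldsymbol\nu,\Pi,U,A,\sigma,\gamma)$, and for all $s\in\Pi^\gamma$ outside a set of measure $\exp(-\mu^{-c'})$ with $c'=c'(n)>0$, the solution is*

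$$\xi(\tau)=\Psi(\Omega_0\tau,\boldsymbol\lambda\tau).$$

*Here $\Psi$ is holomorphic on the strip of width $\sigma/2$ around $\mathbb T^{n+1}$, and*

$$|\Psi(\theta,\varphi)-\mathcal R_\varphi\xi_0|+|\boldsymbol\lambda-\boldsymbol\nu|\le\mu^{3/4},$$

$$|l\Omega_0+\mathbf k\cdot\boldsymbol\lambda|\ge\mu^{1/4}\exp(-|(l,\mathbf k)|^{1/3})\quad\text{for }(l,\mathbf k)\ne0. \tag{16}$$

The proof is in Appendix C. The components of $\xi_0$ may vanish, so modes that the node does not excite are allowed.

### 4.3 Application to the network

Constants now depend on the graph and on $\Pi$, and $\rho$ is large. The quantities $a$, $\mathbf b$ and $\mathbf M$ are affine in $s$. So Section 3.1 applies for complex $s$ near $\Pi$ and for $\theta$ in a fixed strip.

On any ball $|\zeta|\le C/\rho$ we have $y=O(\rho^{-1})$ and $e=O(1)$. By (9) and (10),

$$F_0+F_1=O(\rho^{-4}),\qquad\partial_e\mathcal K=1+O(\rho^{-4}),\qquad x-X(\theta)=O(\rho^{-3}).$$

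Set

$$q_m=\rho\,\nu_m^{1/2}\,\mathbf z^m\cdot\mathbf w,\qquad p_m=\rho\,\nu_m^{-1/2}\,\mathbf z^m\cdot\boldsymbol\eta,$$

and use $\tau_0=\theta/\Omega_0$ as time. The frequency $\Omega_0$ does not depend on $s$. These changes multiply the Hamiltonian by $\rho^2\Omega_0/\Omega=\rho^2(1+O(\rho^{-2}))$, and the initial point stays bounded. Proposition 5 therefore applies with $\mu=C\rho^{-2}$.

It remains to return to the time $t$. Put $\boldsymbol\varpi=(\Omega_0,\boldsymbol\lambda)$. Along the torus,

$$\frac{\mathrm dt}{\mathrm d\tau_0}=\frac{\Omega_0}{\Omega}f(\boldsymbol\varpi\tau_0),$$

where $f=1+O(\rho^{-4})$ is holomorphic on a fixed strip. Let $\bar f$ be its mean. By (16), Fourier series give an analytic solution of

$$\boldsymbol\varpi\cdot\nabla\Sigma=f/\bar f-1,\qquad\Sigma(0)=0,\qquad\|\Sigma\|_{C^1}=O(\rho^{-7/2}).$$

The map $\Theta\mapsto\Theta+\boldsymbol\varpi\Sigma(\Theta)$ is $O(\rho^{-5/2})$-close to the identity in $C^1$. It is thus an analytic diffeomorphism of the torus. It sends $\boldsymbol\varpi\tau_0$ to $(\Omega^*,\boldsymbol\nu^*)t$, where

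$$(\Omega^*,\boldsymbol\nu^*)=\frac{\Omega}{\Omega_0\bar f}\,\boldsymbol\varpi .$$

So the solution is quasi-periodic in $t$. The frequency shifts and the error in $x$ are $O(\rho^{-3/2})$. The error in (8) is $O(\rho^{-5/2})$. Hence $\rho$ is regular.

We have shown that, for each $\rho\ge\rho_0(\gamma)$, the set of $s\in\Pi^\gamma$ for which $\rho$ is not regular has measure at most $\exp(-2\rho^c)$, with $c=c(n)$. Multiply by $\exp(\rho^c)$ and integrate in $\rho$. Fubini's theorem gives the conclusion for almost every $s\in\Pi^\gamma$. Let $\gamma\to0$. ∎

## 5 Examples

### 5.1 Paw graph

The edges are $12$, $23$, $24$ and $34$, with unit weights. The spectra were computed in [4].

| Excited node | $V$ | $\omega_m^2$ in $V$ | $\omega_n$ |
|---|---|---|---|
| 1 | $u_3=u_4$ | $2\pm\sqrt3$ | 1.93 |
| 2 | $u_1=u_3=u_4$ | $1$ | 1 |
| 3 or 4 | $\mathbb R^3$ | $2-2\cos\frac{2\pi}9,\ 2-2\cos\frac{4\pi}9,\ 2+2\cos\frac\pi9$ | 1.97 |

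These eigenvalues are simple, so Theorem 2(ii) applies at every node. For $\omega=0$, Theorem 1 gives, as $\rho/\sqrt\epsilon\to\infty$,

$$\log(\nu T)\ge(1-o(1))\,\frac{\Omega_0}{\sqrt\epsilon\,\omega_n}\log\frac\rho{\sqrt\epsilon}.$$

The guaranteed exponent is almost twice as large at node 2 as at the other nodes. Node 2 is also the one found in [4] to localize most easily.

### 5.2 Cycle 6 and distance-regular graphs

On a distance-regular graph with unit weights, let $V$ consist of the functions of the distance to $j$. On $V$ the matrix $\mathbf\Delta^j$ is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are simple.

Theorem 2(ii) thus covers all cycles, complete graphs and hypercubes. For cycle 6, $\omega_m^2=2-\sqrt3,\ 2,\ 2+\sqrt3$.

### 5.3 Localization vs delocalization

The hypothesis of Theorem 1 reads

$$\rho\ge\delta_0^{-1}\sqrt{\omega^2+\epsilon\max(d_j,\omega_n^2)} .$$

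For $\omega=0$ this is the region above a curve $\rho\propto\sqrt\epsilon$, the shape observed in [4]. The condition is only sufficient. We have not evaluated $\delta_0$, so the particular simulations of [4] are not certified.

The exponent has a heuristic reading. One Duffing quantum must split into at least about $\Lambda$ normal quanta, and each costs a factor $\delta$. This suggests that the exponent is natural, but we prove no upper bound on the lifetime.

## 6 Conclusion

A large excitation of one node survives for a time at least $\nu^{-1}\delta^{-(1-\kappa)\Lambda}$ on every network. The maximal normal eigenfrequency enters both the threshold and the exponent. For almost all weights and most large amplitudes, the excitation survives forever and follows the reduced model uniformly in time.

Two cases lie outside these results. Theorem 2 does not decide specific parameter values, such as unit weights with $\omega=0$, where only Theorem 1 is available. Neither theorem addresses the small-amplitude modulation regime $\rho\ll\omega$.

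## Appendix A. Estimates for the Duffing oscillator

Let $X(h,\theta)$ be the Duffing orbit of energy $h$, with $\theta=0$ at its maximum. Let $\Omega(h)$ be its frequency, so that $I'(h)=1/\Omega(h)$. The energy of (1) is $E=a\rho^2/2+\rho^4/4$, and $X(\theta)=X(E,\theta)$.

By scaling, $X(h,\theta)/\rho$ and $\Omega(h)/\rho$ depend only on $(h/\rho^4,a/\rho^2,\theta)$. By (3), they are holomorphic near $(1/4,0)\times\mathbb T$. Hence, for an absolute $c$, the conditions $|h-E|\le c\rho^4$, $|a|\le c\rho^2$ and $|\operatorname{Im}\theta|\le c$ imply

$$|X|\le C\rho,\qquad|\partial_hX|\le C\rho^{-3},\qquad\rho/C\le|\Omega(h)|\le C\rho .$$

The equation $H=E$ reads $h=E+X(h,\theta)y-e$. It is a contraction in $h$ when $|y|/\rho^3$ and $|e|/\rho^4$ are small. Its solution is holomorphic and satisfies $|h-E|\le C(\rho|y|+|e|)$. This gives the bound on $x-X(\theta)$.

The function $\mathcal K=-\Omega\,(I(h)-I(E))$ is bounded by $C\rho^4$. Its linear part at $y=e=0$ is $e-X(\theta)y$. On a smaller polydisc, Cauchy's estimates give

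$$\partial_y^2\mathcal K=O(\rho^{-2}),\qquad\partial_y\partial_e\mathcal K=O(\rho^{-3}),\qquad\partial_e^2\mathcal K=O(\rho^{-4}).$$

The first part of (9) follows. The second follows from (4), since $|\hat X_l|\le C\rho\,\mathrm e^{-c|l|}$ and $\|(\mathbf M-l^2\Omega^2)^{-1}\|\le C(l\rho)^{-2}$.

## Appendix B. Proof of Lemma 3

Put $r_k=r\mathrm e^{-k/\Omega}$. For $k\le q+1$ we have $r_k-r_{k+1}\ge r/(2\Omega)$.

Let $\mathcal Lf=\{f,H_2\}$. Then $\mathcal L^kP$ is the $k$-th derivative of $P\circ\mathrm e^{\tau L}$ at $\tau=0$. By (11) and Cauchy's formula on $|\tau|=q/\Omega$,

$$\|\mathcal L^kP\|_{r_q}\le2\,k!\,(\Omega/q)^k\|P\|_r .$$

On functions of zero mean, $\partial_\theta^{-k}$ is convolution with a kernel bounded by $4$, for every $k\ge1$. For $k=1$ the kernel is the sawtooth. For $k\ge2$ use $\sum_{l\ne0}|l|^{-k}<4$.

Define

$$S=-\Omega^{-1}\partial_\theta^{-1}\mathcal L,\qquad\chi=-\Omega^{-1}\partial_\theta^{-1}\sum_{k=0}^{q-1}S^kP .$$

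The sum telescopes, and we obtain

$$(\Omega\partial_\theta+\mathcal L)\chi=S^qP-P,\qquad\|\chi\|_{r_q}\le\frac{8q}{\Omega}\|P\|_r,\qquad\|S^qP\|_{r_q}\le\frac\vartheta2\|P\|_r .$$

Introduce the action $J$ conjugate to $\theta$. Let $\phi^s$ be the flow defined by $\frac{\mathrm d}{\mathrm ds}f\circ\phi^s=\{\chi,f\}\circ\phi^s$. It leaves $\theta$ fixed. For $|s|\le1$ it moves $\zeta$ by at most $8q\|P\|_r/\Omega<r/(2\Omega)$, so it maps $\mathcal D_{r_{q+1}}$ into $\mathcal D_{r_q}$.

With $\phi=\phi^1$, Taylor's formula gives

$$(\Omega J+H_2+Z+P)\circ\phi=\Omega J+H_2+Z+S^qP+Q,$$

$$Q=\int_0^1\{\chi,\ Z+sP+(1-s)S^qP\}\circ\phi^s\,\mathrm ds .$$

By (12) and the hypotheses, the second argument of the bracket has gradient at most $CR^2r''$ on $\mathcal D_{r''}$, for $\delta\le r''\le r_q$. We use this twice.

- With $r''=r_q$, it gives $|Q|\le CR^2r\|P\|_r/\Omega$ on $\mathcal D_{r_{q+1}}$. Cauchy's estimate on balls of radius $r/(2\Omega)$ then yields $\|Q\|_{r'}\le CR^2\|P\|_r$.
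- With $r''=3r_*$, it gives $|Q|\le C\delta\|P\|_r/\Omega$ on $\mathcal D_{2r_*}$.

Set $Z_+=Z+\langle Q\rangle$ and $P_+=S^qP+Q-\langle Q\rangle$. Since $2CR^2\le\vartheta/2$ for small $\delta$, the lemma follows. ∎

## Appendix C. Proof of Proposition 5

Put $\beta=1/(100n)$, $\sigma_0=\sigma$, and

$$\mu_i=\mu^{(3/2)^i},\quad\ell_i=\log\frac1{\mu_i},\quad K_i=\ell_i^3,\quad\gamma_i=\mu_i^\beta,\quad r_i=\mu_i^{2\beta},\quad\sigma_{i+1}=\sigma_i-\frac1{\ell_i}.$$

For small $\mu$, we have $\sigma_i>\sigma/2$ and

$$CK_i^{2n+2}\mu_i\gamma_i^{-1}r_{i+1}^{-3}\le\mu_i^{7/8}. \tag{17}$$

**Induction hypothesis.** At step $i$ we have a compact set $\Pi_i\subset\Pi$, with $\Pi_0=\Pi$, and its complex $r_i$-neighborhood $U_i$. In the current canonical coordinates the initial point is $\xi_i(s)$, holomorphic on $U_i$. Define

$$W_i(r,\sigma')=\{(\theta,\mathcal R_\varphi(\xi_i(s)+\xi')):\ |\operatorname{Im}\theta|,|\operatorname{Im}\varphi_m|<\sigma',\ |\xi'|<r\}.$$

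Since $\|\mathcal R_\varphi^{\pm1}\|\le2$, this set contains the $\xi$-ball of radius $(r-r')/2$ about each point of $W_i(r',\sigma')$.

On $W_i=W_i(r_i,\sigma_i)$, for $s\in U_i$, the Hamiltonian is $Z_i+P_i$. It is holomorphic in all variables, and

$$|P_i|\le\mu_i,\qquad Z_i=\sum\nu_mI_m+\sum_{i'<i}[P_{i'}].$$

Here $[\,\cdot\,]$ is the average over $\theta$ and over the real rotations. With $\boldsymbol\lambda_i$ defined below, we also assume that for $i'<i$,

$$|\xi_{i'+1}-\xi_{i'}|+|\boldsymbol\lambda_{i'+1}-\boldsymbol\lambda_{i'}|\le\mu_{i'}^{7/8}\quad\text{on }U_{i'+1}. \tag{18}$$

**Frequencies.** The rotation invariant function $f=[P_{i'}]$ satisfies $p_m\partial_{q_m}f=q_m\partial_{p_m}f$. Hence $\partial_{q_m}f=q_mf_m$ and $\partial_{p_m}f=p_mf_m$, with $f_m$ holomorphic and rotation invariant.

Apply Cauchy's estimate to $\partial_{q_m}f$, and divide by $q_m$ using the maximum principle. This gives

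$$|f_m|\le C\mu_{i'}r_{i'}^{-2},\qquad|\nabla f_m|\le C\mu_{i'}r_{i'}^{-3}\qquad\text{on }W_{i'}(r_{i'}/2,\sigma_{i'}).$$

By (18), these sets contain $W_i$. So the flow of $Z_i$ is a rotation with an invariant frequency vector $\boldsymbol\nu^i(\xi,s)$, and $|\nabla_\xi\boldsymbol\nu^i|\le1$.

Put $\boldsymbol\lambda_i(s)=\boldsymbol\nu^i(\xi_i(s),s)$ and

$$\Pi_{i+1}=\{s\in\Pi_i:\ |l\Omega_0+\mathbf k\cdot\boldsymbol\lambda_i(s)|\ge\gamma_i\ \text{for }0<|(l,\mathbf k)|\le K_i\}.$$

By (18) and Cauchy's estimate, $|\partial_s\boldsymbol\lambda_i|\le C$ on $U_{i+1}$. Since $CK_ir_{i+1}\le\gamma_i/2$, it follows that

$$|l\Omega_0+\mathbf k\cdot\boldsymbol\nu^i|\ge\gamma_i/2$$

on $W_i(8r_{i+1},\sigma_i)$, for $s\in U_{i+1}$ and $0<|(l,\mathbf k)|\le K_i$.

**One step.** Let $P_{l\mathbf k}(\theta,\xi)$ be the Fourier coefficients of $(\theta',\varphi)\mapsto P_i(\theta+\theta',\mathcal R_\varphi\xi)$. On $W_i(r_i,\sigma_{i+1})$, shifting contours gives

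$$|P_{l\mathbf k}|\le\mu_i\exp(-|(l,\mathbf k)|/\ell_i).$$

The sum $P^>$ of the terms of order above $K_i$ is therefore at most $\mu_i^2$.

Let $\tilde P$ be the sum of the terms with $0<|(l,\mathbf k)|\le K_i$. Over the same range, set

$$\chi=-\sum\frac{P_{l\mathbf k}}{\mathrm i(l\Omega_0+\mathbf k\cdot\boldsymbol\nu^i)} .$$

The denominators commute with $Z_i$, so $\{\chi,\Omega_0J+Z_i\}=-\tilde P$. Also $|\chi|\le CK_i^{n+1}\mu_i/\gamma_i$ on $W_i(8r_{i+1},\sigma_{i+1})$.

Define the flow $\phi_i^t$ of $\chi$ as in Appendix B. By Cauchy's estimates and (17), for $|t|\le1$ it is $\mu_i^{7/8}$-close to the identity in $C^1$ with respect to $\xi$, on $W_i(4r_{i+1},\sigma_{i+1})$. The map $\phi_i=\phi_i^1$ transforms the Hamiltonian into $Z_i+[P_i]+P_{i+1}$, where

$$P_{i+1}=P^>+\int_0^1\{\chi,P_i-(1-t)\tilde P\}\circ\phi_i^t\,\mathrm dt,$$

$$|P_{i+1}|\le\mu_i^2+CK_i^{2n+2}\mu_i^2\gamma_i^{-1}r_{i+1}^{-2}\le\mu_{i+1}.$$

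The new initial point is $\xi_{i+1}=\phi_i^{-1}(\xi_i)$, with $\phi_i$ taken at $\theta=0$. The bounds on $\nabla\chi$, $f_m$ and $\nabla\boldsymbol\nu^i$, together with (17), give (18) for $i'=i$. Finally $W_{i+1}\subset W_i(2r_{i+1},\sigma_{i+1})$, which closes the induction.

**Convergence.** Let $s\in\bigcap\Pi_i$ and define

$$\Psi_i(\theta,\varphi)=\phi_0\circ\dots\circ\phi_{i-1}(\theta,\mathcal R_\varphi\xi_i).$$

The compositions have $\xi$-derivative at most $2$, so $|\Psi_{i+1}-\Psi_i|\le C\mu_i^{7/8}$. Hence $\Psi_i\to\Psi$ and $\boldsymbol\lambda_i\to\boldsymbol\lambda$, with the stated closeness.

The curve $\Psi_i(\Omega_0\tau,\boldsymbol\lambda_i\tau)$ starts exactly at $\xi_0$. It solves the original equation up to a defect $C\mu_i/r_i$. Passing to the limit in the integrated equation shows that $\Psi(\Omega_0\tau,\boldsymbol\lambda\tau)$ is the solution.

For $K_{i-1}<|(l,\mathbf k)|\le K_i$, with $K_{-1}=0$, the limiting divisor is at least $\gamma_i/2$. This implies (16).

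**Measure.** Choose smooth cutoffs $\psi_i$ equal to $1$ on $\Pi_{i+1}$, supported within distance $r_{i+1}/2$ of it, and with $|\partial_s^p\psi_i|\le Cr_{i+1}^{-p}$. The function

$$\boldsymbol\nu+\sum_{i'<i}\psi_{i'}(\boldsymbol\lambda_{i'+1}-\boldsymbol\lambda_{i'})$$

extends $\boldsymbol\lambda_i$ from $\Pi_i$ to $\Pi$. By (18) and Cauchy's estimates, it is $\mu^{3/4}$-close to $\boldsymbol\nu$ in $C^n(\Pi)$.

By (15), $\Pi$ therefore splits into a bounded number of intervals with the following property. On each of them, and for each $\mathbf k\ne0$, one derivative of $\mathbf k\cdot\boldsymbol\lambda_i$ of order $1\le p\le n$ has modulus at least $c|\mathbf k|$.

We use the sublevel estimate of Pyartli [21]: if $|f^{(p)}|\ge c$ on an interval, then the set $\{|f|<\gamma\}$ has measure at most $C_p(\gamma/c)^{1/p}$. Indices with $\mathbf k=0$ remove nothing, since $\Omega_0\ge1$. We obtain

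$$|\Pi_i\setminus\Pi_{i+1}|\le CK_i^{n+1}\gamma_i^{1/n}\le\exp(-\beta\ell_i/2n). \tag{19}$$

The same estimate gives

$$|\Pi\setminus\Pi^\gamma|\le C\gamma^{1/n}\sum_{\mathbf k\ne0}|\mathbf k|^{-n-1/n},$$

which tends to zero with $\gamma$.

Finally, let $c_1=1/(4n^2+8)$. No point of $\Pi^\gamma$ is removed while $K_i\le\mu^{-c_1}$. Indeed, for $l\ne0$ the divisor is at least $\Omega_0-CK_i\ge1$. For $l=0$ it is at least

$$\gamma K_i^{-n^2-1}-K_i\mu^{3/4}\ge\tfrac12\gamma K_i^{-n^2-1}\ge\gamma_i .$$

All later steps have $\ell_i\ge\mu^{-c_1/3}$. Summing (19) over them bounds the removed measure by $\exp(-\mu^{-c_1/4})$. ∎
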